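# Valid Placebo Tests for Synthetic Controls Below the 1/N Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** With one treated unit and $N-1$ controls, the placebo test for synthetic controls cannot reject at any level below $1/N$. Lei and Sudijono proposed a leave-two-out test for this regime. Its unconditional Type-I error was often below $1/N$ in their simulations, but they gave no guarantee of this kind. We construct a non-randomized leave-two-out test whose Type-I error is at most $1/(N-1+\sqrt{2N(N-1)})\approx 0.414/N$ when the units are i.i.d. given common shocks. The bound holds in finite samples for every estimator and test statistic. It needs no sample splitting and no stability, tail or time series assumption. A 5% test then requires 9 units instead of 20, and no test can have power close to one with fewer than 8. Our test compares the placebo statistics with $K$ cutoffs. For every $K$ we find the exact constant in its worst-case error as $N\to\infty$, and we show that its trade-off between $K$ and the level is first-order optimal among all tests. Without cutoffs, or with only one control left out, the worst-case error returns to $1/N$. Finally, if the study units are sampled from a fixed population of size $M\le 2N-1$, the test has level $1/M$, as though the whole population had been observed. This is exactly optimal.

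## 1 Introduction

The synthetic control (SC) method [AG03, ADH10] estimates what would have happened to a treated unit by a weighted average of untreated units. Typical applications have a single treated unit, a short panel and a small donor pool. For instance, the studies of the Basque Country [AG03] and of German reunification [ADH15] each have $N=17$ units.

Inference in this setting follows one of two routes. The first compares the treated unit with its own past and relies on time series assumptions [CWZ21, CFT21]. The second compares it with the controls. Its standard tool is the placebo test, which applies the estimator to each unit in turn and ranks the treated unit's statistic among all $N$ [ADH10, FP18]. If the units are exchangeable, the resulting $p$-value is valid in finite samples, however complicated the estimator is. This paper concerns the second route.

**The $1/N$ barrier.** A rank among $N$ units cannot give a $p$-value below $1/N$. With $N=17$, no effect of any size is significant at 5%. The same limit applies to the conformal and Jackknife+ intervals for panel estimators, which become the whole real line at levels below $1/N$ [LX26]. Randomizing the test helps only in part. A level-$\alpha$ test that is valid conditionally on the potential outcomes has power at most $N\alpha$ (Theorem 8(b) below).

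Lei and Sudijono [LS24] pointed to a way around the barrier: ask for validity only on average over the potential outcomes. Their leave-two-out (LTO) test holds out the treated unit together with each pair of controls. For $\alpha<1/N$ they proved that its Type-I error is at most $1/N$, and they observed that the unconditional error often falls below $\alpha$. This leaves their motivating question open. Is there a powerful, non-randomized placebo test that is provably valid below $1/N$ for an arbitrary SC estimator? If so, how small can the level be?

For a statistic fixed in advance, Vovk [Vov25a] showed that i.i.d. sampling permits levels down to about $1/(eN)$. His argument needs independent statistics. Placebo statistics are dependent, since each unit is a donor for the others, and this dependence can destroy the whole gain. Controlling it is the main task of this paper.

### 1.1 Contributions

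We introduce the *graded LTO test*. It uses the same SC fits as the test of [LS24]. It rejects when one of $K$ pre-specified cutoffs lies below all of the treated unit's statistics and above all of the placebo statistics.

- **Validity below $1/N$.** For any estimator, the test with one cutoff has Type-I error at most $1/(N-1+\sqrt{2N(N-1)})$. An explicit recursion gives the level for $K$ cutoffs (Theorem 1). To our knowledge, this is the first guarantee below $1/N$ that allows an arbitrary estimator to use all but a fixed number of the controls as donors.

- **Limits for all tests.** A test with power close to one needs a level of about $1/(eN)$ or more. For large $N$ and $a$ close to one, a test of level $a/N$ can have power close to one on at most about $2/(1-a)$ widely separated noise scales (Theorem 4). The graded LTO test attains this number to first order (Proposition 5). The original LTO test has worst-case unconditional error exactly $1/N$ (Corollary 6).

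- **Sharp constants.** We determine the asymptotic worst-case error for every number $r$ of left-out controls and every $K$ (Theorem 7). For one cutoff, $N$ times this error tends to $1$ if $r=1$, to $\sqrt2-1$ if $r=2$, and to a limit approaching $1/e$ as $r$ grows. So two is the smallest number of left-out controls that gives a constant-factor gain, and it gives almost all of the possible gain.

- **A design-based guarantee.** Independence can be replaced by random sampling from a fixed population of size $M$. The level is then $1/\min(M,2N-1)$, which cannot be improved when $M\le 2N-1$ (Theorem 8).

We also give a sensitivity analysis, closed-form confidence regions, and a $p$-value that refines the usual one.

### 1.2 Example: Five Percent Tests with Few Units

Table 1 shows how many units are needed to test at conventional levels.

| Level $\alpha$ | Placebo test | Graded LTO test | Lower bound for all tests |
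|---|---|---|---|
| 0.10 | 10 | 5 | 5 |
| 0.05 | 20 | 9 | 8 |
| 0.01 | 100 | 43 | 38 |

*Table 1: Smallest $N$ at which a valid test can have power arbitrarily close to one. The last two columns follow from Theorems 1(a) and 4(a).*

To get a sense of the power, consider an idealized benchmark with one post-treatment period. Each unit's prediction error is an independent standard normal variable that does not depend on the donors, and the statistic is its absolute value.

With $N=9$ and a single cutoff at $3$, our test has level 5%. Its power against an effect of size $5$ is $(2\Phi(3)-1)^8\,\Phi(2)\approx0.96$. The exact placebo test has power zero here, and no conditionally valid test exceeds $0.45$.

With $N=17$, level 5% allows six cutoffs. Taking them to be $1.75,\,2,\,2.25,\,2.5,\,3,\,3.5$ gives power $0.93$ against an effect of size $4$. No conditionally valid test exceeds $0.85$ at any effect size. Normality is used only to compute these powers, and the level does not depend on it.

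## 2 Graded Leave-Two-Out Placebo Test

Let $N\ge4$ and $n=N-1$. The controls are the units in $[n]=\{1,\dots,n\}$, and unit $N$ is treated after time $T_0$. Let $Z_i$ collect the covariates and untreated potential outcomes of unit $i$. Write $z\oplus\theta$ for the data $z$ with the vector $\theta$ added to its post-treatment outcomes. We observe $Z_1,\dots,Z_n$ and $Z_N\oplus\tau$, and we test $H_0:\tau=0$.

**Assumption 1.** $Z_1,\dots,Z_N$ are i.i.d., possibly after conditioning on shocks common to all units.

This covers the factor model $Y_{it}(0)=\delta_t+\lambda_i^\top f_t+\varepsilon_{it}$, with loadings and error paths that are i.i.d. across units given $(\delta,f)$. The factors, the serial dependence and the tails are unrestricted. Section 4 gives a design-based alternative.

A *score* $S(z;B)$ is any measurable real function of a held-out unit $z$ and the data of a set $B$ of donors. It must not depend on the order of the donors. It may include the whole SC pipeline, such as the choice of predictor weights and tuning parameters, provided that these steps use only $z$ and $B$.

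### 2.1 The Test and Its Type-I Error

Fix cutoffs $c_1<\dots<c_K$. The procedure has three steps.

1. Call each set $B\subset[n]$ of $n-2$ controls a *pool*. For every pool, compute the scores of the treated unit and of the two controls outside the pool.
2. Record the largest placebo score and the smallest score of the treated unit:
$$U=\max_{B}\max_{i\in[n]\setminus B}S(Z_i;B),\qquad L=\min_B S(Z_N\oplus\tau;B).$$
3. Reject $H_0$ if $U\le c_k<L$ for some $k$.

**Remark.** Call $g(z;B)=\#\{k:S(z;B)>c_k\}$ the *grade* of $z$. The test rejects when the treated unit's lowest grade exceeds every placebo grade. Any function with values in $\{0,\dots,K\}$ can serve as a grade, so the cutoffs may be estimated within each pool. When $K=1$, the test is the tournament of [LS24] played with a binary statistic, and it rejects if the treated unit wins every match.

**Theorem 1.** *Under Assumption 1, the following hold for every score and all cutoffs.*

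*(a) If $K=1$, then*
$$\mathbb P_{H_0}(\text{reject})\le\frac{1}{n+\sqrt{2nN}}<\frac{\sqrt2-1}{n}.$$

*(b) For any $K$, $\mathbb P_{H_0}(\text{reject})\le v_K$, where $v_0=0$ and*
$$\frac1{v_k}=n-nNv_{k-1}+\sqrt{2nN(1-nv_{k-1})+(nNv_{k-1})^2}.$$

*(c) We have $v_K\le\kappa_K/n$ for constants $\kappa_K<1$ that do not depend on $N$ and satisfy $1-\kappa_K\sim2/K$ as $K\to\infty$.*

To test at level $\alpha$, use the largest $K$ with $v_K\le\alpha$. Table 2 lists the values for $N=17$.

| $K$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $v_K$ | 0.0254 | 0.0353 | 0.0408 | 0.0443 | 0.0468 | 0.0486 |
| $v_K^*$ | 0.0223 | 0.0320 | 0.0375 | 0.0411 | 0.0437 | 0.0455 |

*Table 2: Guaranteed level $v_K$ for $N=17$, where $1/N=0.0588$. The second row is the lower bound for all tests from Theorem 4(b).*

Theorem 1 follows from a more general result. For $1\le r<n$, define the graded *leave-$r$-out* test in the same way, with pools of size $n-r$. Let
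$$h_r(p)=\sum_{j=0}^r\binom{n+j-1}{j}p^j,\qquad e_r(\lambda)=\sum_{j=0}^r\frac{\lambda^j}{j!}.$$
Starting from $v_{r,0}=\kappa_{r,0}=0$, set
$$v_{r,k}=\max_{0\le p\le1}\frac{v_{r,k-1}+p}{h_r(p)},\qquad \kappa_{r,k}=\sup_{\lambda\ge0}\frac{\kappa_{r,k-1}+\lambda}{e_r(\lambda)}.\tag{1}$$
We also define $\kappa_{\infty,k}$ by (1) with $e_\infty(\lambda)=e^\lambda$.

**Theorem 2.** *Under Assumption 1, the graded leave-$r$-out test with $K$ cutoffs satisfies*
$$\mathbb P_{H_0}(\text{reject})\le v_{r,K}\le\kappa_{r,K}/n.$$

For example, $v_{4,1}<0.05$ when $N=8$. Leaving four controls out therefore attains the 5% lower bound in Table 1.

**Proof sketch of Theorem 2.** We treat $r=2$ and $K=1$ here. The full proof is in Appendix A.1.

Add an unobserved unit $Z_{N+1}$ to the sample. Any $n$ of the $n+2$ units could have been the controls. Call such a set $C$ *clean* if none of its placebo scores exceeds the cutoff. Say that $C$ *flags* a unit $x\notin C$ if the score of $x$ exceeds the cutoff in every pool from $C$.

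Any two of these sets share a pool. So if $C$ flags $x$, no set containing $x$ is clean.

The *gaps* of $C$ are the labels below $\max C$ that are missing from $C$. Let $E_C$ be the event that $C$ is clean and flags all of its gaps. These events are disjoint. Indeed, let $x$ be the smallest label in exactly one of $C$ and $C'$, say in $C'$. Then $x$ is a gap of $C$, so $E_C$ implies that $C'$ is not clean.

One set has no gap, $n$ sets have one gap, and $\binom N2$ sets have two. Let $A$ be the event that the actual controls are clean. Let $\Lambda$ be the probability, given the controls, that they flag a fresh unit. Adding the probabilities of the events $E_C$ gives
$$\mathbb E\left[\mathbf 1_A\left(1+n\Lambda+\tbinom N2\Lambda^2\right)\right]\le1.\tag{2}$$
The Type-I error is $\mathbb E[\mathbf 1_A\Lambda]$. Since $1+\binom N2\Lambda^2\ge\sqrt{2nN}\,\Lambda$, part (a) of Theorem 1 follows.

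The quadratic term in (2) comes from leaving out a second control. Without it, the argument gives only $1/N$.

### 2.2 Power

The level of the test does not depend on where the cutoffs are placed, but its power does. Consider scores of the form
$$S(z;B)=\frac{\|Y^{\rm post}-\hat Y^{\rm post}(z;B)\|}{\hat\sigma(z;B)}.\tag{3}$$
Here $Y^{\rm post}$ is the post-treatment outcome vector of $z$, and neither the prediction $\hat Y^{\rm post}$ nor the scale $\hat\sigma>0$ uses that vector. Taking $\hat\sigma=1$ gives the post-treatment root mean squared prediction error (RMSPE). Taking $\hat\sigma$ to be the pre-treatment RMSPE gives the usual ratio. A scale estimated from the donors is also allowed.

Let $W$ be the largest score in Step 1 when no unit is treated, and let $\bar\sigma=\max_B\hat\sigma(Z_N;B)$.

**Proposition 3.** *Suppose that the score has the form (3).*

*(a) The test rejects if $W\le c_k$ and $\|\tau\|>(c_k+W)\bar\sigma$ for some $k$.*

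*(b) Let $c_k=c_1\rho^{k-1}$ with $\rho>1$. On the event $c_1/\rho\le W\le c_K$, the test rejects whenever $\|\tau\|>(1+\rho)W\bar\sigma$.*

*(c) As $\|\tau\|\to\infty$, the power tends to $\mathbb P(U\le c_K)$.*

For comparison, the same argument shows that the rule "reject if $L>U$", whose level is only $1/N$, detects effects above $2W\bar\sigma$. Six cutoffs with $\rho=1.5$ raise this threshold by a quarter and cover an elevenfold range of $W$. By part (c), a large top cutoff brings the limiting power as close to one as desired, with no change in the guaranteed level.

### 2.3 Related Work

The LTO design and the goal of unconditional validity below $1/N$ are due to Lei and Sudijono [LS24], who also consider leaving more units out. Their bounds are conditional on the potential outcomes and are never below $1/N$. Liu and Xu [LX26] develop conformal inference for general panel estimators under exchangeability across units. Tests with a single treated cluster can reach smaller levels by assuming approximate normality [Hag20]. We make no distributional assumption of that kind.

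The closest idea is Vovk's inductive randomness predictor [Vov25a]. He fits a score on one part of the sample and thresholds it on $m$ separate calibration points. This gives the $p$-value $m^m/(m+1)^{m+1}$, and he goes on to use several thresholds. The use of cutoffs to gain from i.i.d. sampling is his. Theorem 4(a) is a version of his argument for the factor $e$ in [Vov25b], where he also asks whether this gain can be put to use.

Sample splitting is very costly in our setting. For large $N$, matching Theorem 1(a) requires removing about 89% of the controls from the donor pool. With $N=9$ and $\alpha=0.05$, splitting leaves one donor, while each of our fits has six.

Three ingredients of our proof have precedents. Barber, Candès, Ramdas and Tibshirani [BCRT21] take extremes over leave-out fits in the jackknife-minmax, and they add unobserved points to analyze CV+. Campi and Garatti [CG08] use several fresh draws to bound moments of a conditional error probability. Building disjoint events from an ordering is in the spirit of the probabilistic proof of Bollobás's set-pair inequality [AS16].

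## 3 Limits of Unconditional Inference

### 3.1 Lower bounds for all tests

Consider any test, possibly randomized. Let $\beta(P,\theta)$ be its rejection probability when $Z_1,\dots,Z_N$ are i.i.d. from $P$ and $\tau=\theta$. Write $P\oplus\theta$ for the law of $Z\oplus\theta$ when $Z\sim P$. Define $v_0^*=0$ and
$$p_k^*=1-\frac{n}{N(1-v^*_{k-1})},\qquad v_k^*=\frac{(1-p_k^*)^n}{N}.$$
In particular $v_1^*=n^n/N^N$. Given a law $P_0$ and effects $\theta_1,\dots,\theta_K$, define
$$P_k=(1-p_k^*)P_{k-1}+p_k^*\,(P_{k-1}\oplus\theta_k).\tag{4}$$
Thus $P_k$ adds to $P_{k-1}$ a rare post-treatment shock equal to $\theta_k$. When the $\theta_k$ grow quickly, the pairs $(P_{k-1},\theta_k)$ are $K$ testing problems on different noise scales. Each has an effect that is very large relative to its own noise.

**Theorem 4.** *Suppose that $\beta(P,0)\le\alpha$ for every $P$.*

*(a) For all $P$ and $\theta$, $\beta(P,\theta)\le\alpha/v_1^*\le eN\alpha$.*

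*(b) For all $P_0$ and $\theta_1,\dots,\theta_K$, $\ \min_{k\le K}\beta(P_{k-1},\theta_k)\le\alpha/v_K^*$. Moreover, $Nv_K^*\to\kappa_{\infty,K}$ as $N\to\infty$, and $1-\kappa_{\infty,K}\sim2/K$ as $K\to\infty$.*

*(c) $\inf_P\sup_\theta\beta(P,\theta)\le N\alpha$.*

The graded test solves all $K$ problems in part (b) at once.

**Proposition 5.** *Use the post-treatment RMSPE, with convex SC weights fitted before treatment. For every $P_0$, $K$ and $\epsilon>0$, there are effects $\theta_1,\dots,\theta_K$ and $K$ cutoffs for which the graded LTO test has $\beta(P_{k-1},\theta_k)\ge1-\epsilon$ for all $k\le K$.*

So power close to one on $K$ scales is impossible below level $v_K^*$, and it is attained at level $v_K$. Letting $N\to\infty$ and then $K\to\infty$, both $1-Nv_K^*$ and $1-Nv_K$ are asymptotic to $2/K$. The bound on the number of cutoffs therefore reflects a limit that every valid test faces.

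Part (c) shows that a test which is valid below $1/N$ cannot be consistent under every law. The original LTO test is consistent in this sense [LS24], which has the following consequence.

**Corollary 6.** *Use the post-treatment RMSPE, with SC weights fitted before treatment. For every nominal level $\alpha<1/N$, the supremum over i.i.d. laws of the Type-I error of the LTO test of [LS24] equals $1/N$.*

The low error rates seen in their simulations thus cannot be guaranteed without changing the test.

### 3.2 Sharpness of the Type-I error bound

Let $\alpha_N(r,K)$ be the supremum of the Type-I error of the graded leave-$r$-out test, taken over all scores, cutoffs and i.i.d. laws.

**Theorem 7.** *(a) For all fixed $r,K\ge1$, $\ \lim_{N\to\infty}N\alpha_N(r,K)=\kappa_{r,K}$. In particular,*
$$\kappa_{1,1}=1,\qquad\kappa_{2,1}=\sqrt2-1\approx0.414,\qquad\kappa_{3,1}\approx0.376,\qquad\kappa_{\infty,1}=1/e\approx0.368.$$

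*(b) Let $r=2$ and $K=1$. Modify the test to reject if the cutoff separates the treated unit from the two left-out controls in all but at most $d_N$ pools. If $d_N\to\infty$, its worst-case Type-I error is at least $(1-o(1))/N$.*

Each feature of the test is therefore needed for a constant-factor gain that holds for all scores. Corollary 6 shows this for the cutoffs, part (a) for the second left-out control, and part (b) for agreement across pools. The scores in the proof of Theorem 7 are adversarial, and a particular SC estimator may behave better.

Cutoffs alone do not help the ordinary placebo test either. Give grade one to a unit whose final outcome exceeds those of all its donors. With continuous outcomes, exactly one unit receives that grade, and the Type-I error is $1/N$.

## 4 Finite Populations and Non-Uniform Assignments

### 4.1 Sampling from a fixed population

Now fix the potential outcomes of a population of $M\ge N$ units. The study includes a simple random sample of $N$ of them, and one sampled unit is chosen uniformly for treatment. The other $M-N$ units are never observed. The case $M=N$ is the design-based setting of [LS24].

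**Theorem 8.** *(a) For every population and every score, the graded LTO test with one cutoff satisfies*
$$\mathbb P_{H_0}(\text{reject})\le\frac1{\min(M,\,2N-1)}.$$
*The same holds whenever $Z_1,\dots,Z_N$ are part of an exchangeable sequence of length $M$.*

*(b) Any test with level $\alpha$ for every population of size $M$ has power at most $M\alpha$, against any collection of unit-specific effects.*

For $M\le2N-1$, a valid test with power one therefore exists if and only if $\alpha\ge1/M$. The graded LTO test attains this level, and by Proposition 3 it has power one for a large enough cutoff and large enough effects. With $N=17$, a 5% test needs only that three more units were equally eligible for the study. Their data are not required.

### 4.2 Sensitivity analysis

Suppose that the treated unit $I$ is chosen among the $N$ study units with probabilities that may depend on their potential outcomes.

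**Proposition 9.** *If $\mathbb P(I=i\mid Z_1,\dots,Z_N)\le\Gamma/N$ for all $i$, then Theorems 1, 2 and 8(a) hold with their Type-I error bounds multiplied by $\Gamma$.*

A rejection with one cutoff thus remains significant at level $\alpha$ for all $\Gamma\le\alpha(n+\sqrt{2nN})$. This is useful even when $\alpha>1/N$. For $N=39$ and $\alpha=0.05$, it allows $\Gamma$ up to $4.6$. A first-place rank in the ordinary placebo test allows $\Gamma$ up to $1.95$.

## 5 Extensions

### 5.1 Confidence regions

For a score of the form (3), the test can be inverted without refitting. Let $\hat\tau_B$ be the treated unit's estimated effect from pool $B$. Let $\hat c$ be the smallest cutoff with $\hat c\ge U$, and set $\hat c=\infty$ if there is none. Define
$$\mathcal C=\bigcup_B\{\theta:\|\theta-\hat\tau_B\|\le\hat c\,\hat\sigma(Z_N;B)\}.$$
The event $\tau\notin\mathcal C$ is the event that the test rejects on the untreated data. Hence $\mathbb P(\tau\in\mathcal C)\ge1-v_K$ under Assumption 1, even if $\tau$ is random and depends on the potential outcomes.

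The region is bounded exactly when $U\le c_K$. Some chance of an unbounded answer is unavoidable. A prediction set for the untreated outcomes that is always bounded gives a consistent test, so by Theorem 4(c) its worst-case error is at least $1/N$.

### 5.2 A refined placebo $p$-value

List finitely many cutoffs in order of priority, and let $k^*$ be the position of the first one in $[U,L)$. Let $p_{\rm placebo}$ be the exact placebo $p$-value. Set
$$p=\min(v_{k^*},1/N)$$
if $k^*$ exists and $p_{\rm placebo}=1/N$, and set $p=p_{\rm placebo}$ otherwise.

For $\alpha\ge1/N$, the events $\{p\le\alpha\}$ and $\{p_{\rm placebo}\le\alpha\}$ coincide. For $\alpha<1/N$, the event $\{p\le\alpha\}$ implies rejection by the graded test that uses the first $K$ cutoffs, where $K$ is the largest index with $v_K\le\alpha$. So $p$ is valid under Assumption 1, and it never exceeds the usual $p$-value.

## 6 Conclusion and discussion

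Placebo inference below $1/N$ is possible for an arbitrary synthetic control estimator, without randomization or sample splitting. Leaving out two controls lowers the smallest available level by a factor of about $1+\sqrt2$, and no method can lower it by more than a factor of $e$. The proofs use nothing about synthetic controls beyond symmetry in the donors. They apply equally to other panel estimators, to a single treated cluster and to outlier detection.

The guarantee has costs. It averages over the sampling of units, so given the realized panel the rejection probability can still be $1/N$. The cutoffs, or the rule that computes them within a pool, must be fixed in advance. Choosing them after seeing $U$ returns the level to $1/N$.

Agreement across all pools is also demanding for unstable statistics. For the Proposition 99 and German reunification data, [LS24] report positive LTO $p$-values with the RMSPE ratio. The treated unit therefore fails to win some matches, and our test with that statistic and constant cutoffs would not reject. Regularized weights and a scale estimated from the donors may be better suited to the test. We have not studied this empirically.

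Two questions remain. One is the exact worst-case error at finite $N$, which lies between the two rows of Table 2 when $N=17$. The other is how to place the cutoffs to maximize power against moderate effects.

## A Proofs

### A.1 Proofs for Section 2

We work with grades until the end of the proof of Theorem 2. Let $Z_1,\dots,Z_{n+r}$ be exchangeable, and abbreviate $g(Z_x;B)$ to $g(x;B)$. For an $n$-element set $C\subset[n+r]$ and a label $x\notin C$, define
$$u(C)=\max_B\max_{i\in C\setminus B}g(i;B),\qquad \ell(x,C)=\min_B g(x;B),$$
where $B$ ranges over the $(n-r)$-element subsets of $C$. Say that $x$ *clears* $C$ if $\ell(x,C)>u(C)$. Under $H_0$, the test rejects exactly when $N$ clears $[n]$.

Any two $n$-element subsets $C,C'$ of $[n+r]$ have at least $n-r$ elements in common, so they share a pool. Evaluating the grade of $x$ on that pool gives
$$\ell(x,C)\le u(C')\qquad\text{for all }x\in C'\setminus C.\tag{5}$$

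Let $G(C)=[\max C]\setminus C$ be the set of gaps of $C$. It is nonempty unless $C=[n]$. Let $B(C)$ consist of the $n-r$ smallest elements of $C$. Since $C$ omits only $r$ labels, $B(C)\subset[n]$. For $C\ne[n]$ and $j\in[K]$, define the event
$$E(C,j)=\{\text{every }x\in G(C)\text{ clears }C\text{ and has }g(x;B(C))=j\}.$$

**Lemma A.1.** *The events $E(C,j)$ are pairwise disjoint, and $E(C,j)$ implies $u([n])\ge j$.*

*Proof.* For a fixed $C$, different values of $j$ are incompatible because $G(C)$ is nonempty. Suppose that $E(C,j)$ and $E(C',j')$ both occur, with $C\ne C'$. We may assume that $u(C)\le u(C')$.

No gap $y$ of $C'$ lies in $C$, since otherwise (5) gives $u(C')<\ell(y,C')\le u(C)$. Hence
$$C\cap[\max C']\subset C'.\tag{6}$$
The set $C$ has an element outside $C'$, and by (6) that element exceeds $\max C'$. So every label in $[\max C']\setminus C$ is a gap of $C$.

Choose $x\in C'\setminus C$ and $y\in G(C')$. Both are gaps of $C$, so $g(x;B(C))=g(y;B(C))=j$. On the other hand, $B(C)\subset C\cap[n]\subset C'$ by (6). Thus $B(C)$ is a pool from $C'$ that omits $x$, and
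$$g(x;B(C))\le u(C')<\ell(y,C')\le g(y;B(C)).$$
This is a contradiction.

For the second claim, choose $x\in[n]\setminus C$. It is a gap of $C$, and $B(C)$ is a pool from $[n]$ that omits it. Hence $u([n])\ge g(x;B(C))=j$. ∎

For $1\le k\le r$, let $q_{j,k}$ be the probability that each of the units $n+1,\dots,n+k$ clears $[n]$ and has grade $j$ against the pool $[n-r]$. A unit that clears $[n]$ has a positive grade against every pool, so the Type-I error is $\sum_{j=1}^Kq_{j,1}$.

**Lemma A.2.** *Let $t_j=\sum_{k=1}^r\binom{n+k-1}{k}q_{j,k}$. For every $j\in[K]$,*
$$\mathbb P\big(u([n])<j\big)+\sum_{i=j}^Kt_i\le1.$$

*Proof.* A set $C$ has $k$ gaps exactly when $\max C=n+k$, so there are $\binom{n+k-1}{k}$ such sets. Relabel the units so that $C$ maps to $[n]$ in increasing order and its gaps map to $n+1,\dots,n+k$. By exchangeability, $\mathbb P(E(C,i))=q_{i,k}$. By Lemma A.1, the event $\{u([n])<j\}$ and the events $E(C,i)$ with $i\ge j$ are disjoint. Summing their probabilities proves the claim. ∎

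**Full proof of Theorem 2.** Condition on the common shocks, so that the units are i.i.d., and extend the sample to $n+r$ i.i.d. units. Let $\Lambda_j$ be the probability, given $Z_1,\dots,Z_n$, that unit $N$ clears $[n]$ and has grade $j$ against $[n-r]$. By independence, $q_{j,k}=\mathbb E\Lambda_j^k$. Also, $\Lambda_j=0$ unless $u([n])<j$.

Put $\sigma_j=1-\sum_{i=j}^Kt_i$, so that $\sigma_{K+1}=1$. By Lemma A.2,
$$q_{j,1}\le\mathbb P\big(u([n])<j\big)\le\sigma_j.$$
We can therefore write $q_{j,1}=\sigma_jp_j$ with $p_j\in[0,1]$. Since $\Lambda_j$ vanishes outside an event of probability at most $\sigma_j$, Hölder's inequality gives $q_{j,k}\ge\sigma_jp_j^k$. It follows that
$$\sigma_{j+1}=\sigma_j+t_j\ge\sigma_jh_r(p_j).$$

We claim that $\sum_{i\le j}q_{i,1}\le v_{r,j}\,\sigma_{j+1}$ for $0\le j\le K$. This is trivial for $j=0$. If it holds for $j-1$, then by (1),
$$\sum_{i\le j}q_{i,1}\le\sigma_j(v_{r,j-1}+p_j)\le\sigma_j\,h_r(p_j)\,v_{r,j}\le v_{r,j}\,\sigma_{j+1}.$$
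Taking $j=K$ bounds the Type-I error by $v_{r,K}$.

Finally, $\binom{n+j-1}{j}\ge n^j/j!$ gives $h_r(\lambda/n)\ge e_r(\lambda)$. Induction on $k$ in (1) then gives $nv_{r,k}\le\kappa_{r,k}$. ∎

**Proof of Theorem 1.** Take $r=2$. Since $h_2(p)\ge1+np$, induction gives $v_{2,k}<1/n$ for all $k$. Write $v=v_{2,k-1}$, $c=nN/2$ and $y=v+p$. Then
$$\frac{h_2(p)}{v+p}=\frac{1-nv+cv^2}{y}+(n-2cv)+cy.$$
The right side is smallest at $y^2=v^2+(1-nv)/c$. This corresponds to some $p\in(0,1]$, because $c\ge1$. The minimum is $n-2cv+2\sqrt{c(1-nv+cv^2)}$, which is the recursion in (b). Part (a) is the case $K=1$.

For (c), take $\kappa_K=\kappa_{2,K}$ and $d_k=1-\kappa_k$. The same calculation, with $(n,c)$ replaced by $(1,1/2)$, gives $\kappa_k=\sqrt{1+d_{k-1}^2}-d_{k-1}$. Equivalently,
$$d_k=1+d_{k-1}-\sqrt{1+d_{k-1}^2}.$$
Thus $d_k$ is positive and decreases to zero, with $d_k=d_{k-1}-d_{k-1}^2/2+O(d_{k-1}^4)$. Hence $1/d_k-1/d_{k-1}\to1/2$, and $d_K\sim2/K$. ∎

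**Proof of Proposition 3.** The placebo scores do not depend on $\tau$, so $U\le W$. By the triangle inequality, $L\ge\|\tau\|/\bar\sigma-W$. This gives (a). For (b), apply (a) to the smallest cutoff $c_k\ge W$, which satisfies $c_k\le\rho W$. For (c), note that $L\to\infty$ almost surely while $U$ stays fixed. ∎

### A.2 Proofs for Section 3

**Proof of Theorem 4.** Draw each unit from $P$ and shift it by $\theta$ independently with probability $p$. This is a null distribution. With probability $p(1-p)^n$ only the treated unit is shifted, and with probability $(1-p)^N$ no unit is shifted. Hence
$$\beta\big((1-p)P+p(P\oplus\theta),\,0\big)\ge p(1-p)^n\beta(P,\theta)+(1-p)^N\beta(P,0).\tag{7}$$

By induction, $v_k^*<1/N$ and $p_k^*\in(0,1)$ for all $k\ge1$. Since $(1-p_k^*)(1-v_{k-1}^*)=n/N$, we have
$$p_k^*(1-p_k^*)^n+(1-p_k^*)^Nv_{k-1}^*=(1-p_k^*)^n(1-n/N)=v_k^*.$$
Let $b=\min_{k\le K}\beta(P_{k-1},\theta_k)$. Applying (7) along the sequence (4) gives $\beta(P_k,0)\ge b\,v_k^*$ by induction on $k$. So $b\,v_K^*\le\alpha$, which is the inequality in (b). Part (a) is the case $K=1$, together with $(1+1/n)^n\le e$.

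Maximizing in (1) gives $\kappa_{\infty,k}=\exp(\kappa_{\infty,k-1}-1)$. Since $Nv_k^*=(n/N)^n(1-v_{k-1}^*)^{-n}$, induction shows that $Nv_k^*\to\kappa_{\infty,k}$. The sequence $d_k=1-\kappa_{\infty,k}$ satisfies $d_k=1-e^{-d_{k-1}}$. It decreases to zero with $1/d_k-1/d_{k-1}\to1/2$, so $d_K\sim2/K$.

For (c), let $a=\sup_P\beta(P,0)$ and $b=\inf_P\sup_\theta\beta(P,\theta)$. Taking the supremum in (7) over $\theta$ and then over $P$ gives $a\ge p(1-p)^nb+(1-p)^Na$. Therefore
$$\alpha\ge a\ge b\,\frac{p(1-p)^n}{1-(1-p)^N}.$$
The fraction tends to $1/N$ as $p\to0$. ∎

**Proof of Proposition 5.** Choose $b_0>0$ so that, with probability at least $1-\epsilon$, $N$ independent draws from $P_0$ all have $\|Y^{\rm post}\|\le b_0$. Recursively, choose $\theta_k$ with $\|\theta_k\|>4b_{k-1}$, and set $c_k=2b_{k-1}$ and $b_k=b_{k-1}+\|\theta_k\|$.

A draw from $P_{k-1}$ is a draw from $P_0$ shifted by a sum of some of $\theta_1,\dots,\theta_{k-1}$. So with probability at least $1-\epsilon$ under $P_{k-1}$, all untreated outcome vectors have norm at most $b_{k-1}$, as do their convex combinations. On this event, $W\le c_k$ and $\|\theta_k\|>c_k+W$. Proposition 3(a) completes the proof. ∎

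**Proof of Corollary 6.** Fix $P$ and let $\|\theta\|\to\infty$. The treated unit's scores tend to infinity and the placebo scores do not change. So with probability tending to one, the treated unit wins every match and the LTO $p$-value is zero. Thus $\sup_\theta\beta(P,\theta)=1$ for every $P$, and Theorem 4(c) shows that the worst-case Type-I error is at least $1/N$. The reverse inequality is the result of [LS24] that, under uniform assignment, the LTO test has Type-I error at most $1/N$ when $\alpha<1/(N-1)$. ∎

**Proof of Theorem 7.** (a) Theorem 2 gives the upper bound. For the lower bound, fix $\lambda_1,\dots,\lambda_K>0$ and put $p_k=\lambda_k/n$, with $n$ large. Let each unit carry *marks* indexed by pairs $(k,m)$ with $k\in[K]$ and $m\ge1$. It holds mark $(k,m)$ with probability $p_k$, independently across marks and units. The marks can be encoded in a single real covariate.

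For a pool $B$, let $m_k(B)$ be the smallest $m$ such that no donor holds $(k,m)$. This is finite almost surely. Define the grade of $z$ to be the largest $k$ such that $z$ holds $(k,m_k(B))$, and zero if there is no such $k$.

Let $m_k^*$ be the smallest $m$ such that at most $r$ controls hold $(k,m)$. Let $A_k$ be the event that no control holds $(k,m_k^*)$. These events are independent, and
$$\gamma_k:=\mathbb P(A_k)=\frac{\mathbb P(\mathrm{Bin}(n,p_k)=0)}{\mathbb P(\mathrm{Bin}(n,p_k)\le r)}\longrightarrow\frac1{e_r(\lambda_k)}.$$
Each mark $(k,m)$ with $m<m_k^*$ has more than $r$ holders, so it appears in every pool. On $A_k$, we therefore have $m_k(B)=m_k^*$ for every pool $B$.

Suppose that $A_k,\dots,A_K$ all occur, and that the treated unit holds $(k,m_k^*)$ but none of the marks $(i,m_i^*)$ with $i>k$. Then its grade is $k$ in every pool and all placebo grades are below $k$, so the test rejects. These events are disjoint for different $k$. Hence
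$$N\alpha_N(r,K)\ge N\sum_{k=1}^Kp_k\gamma_k\prod_{i>k}\gamma_i(1-p_i)\longrightarrow\sum_{k=1}^K\frac{\lambda_k}{\prod_{i\ge k}e_r(\lambda_i)}.$$
Unrolling (1) shows that the supremum of this limit over $\lambda_1,\dots,\lambda_K$ is $\kappa_{r,K}$. The displayed values follow by maximizing $\lambda/e_r(\lambda)$.

(b) Use the same grade with $K=1$ and $p_1=\lambda/n$. Let $m^*$ be the first mark held by at most one control, and let $A$ be the event that no control holds it. Then $\mathbb P(A)\to1/(1+\lambda)$.

Let $D$ be the number of earlier marks held by exactly two controls. Writing $\pi_j=\mathbb P(\mathrm{Bin}(n,p_1)=j)$, we have
$$\mathbb P(D>d_N)=\left(\frac{\pi_2}{\pi_0+\pi_1+\pi_2}\right)^{\lfloor d_N\rfloor+1}\longrightarrow0.$$
On $A$, a pool selects a mark other than $m^*$ only if it omits the two holders of one of these $D$ marks. At most $D$ pools do so. The modified test therefore rejects if $A$ occurs, $D\le d_N$, and the treated unit holds mark $m^*$. The probability of this event is $(\lambda/(1+\lambda)+o(1))/N$. Since $\lambda$ is arbitrary, the claim follows. ∎

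### A.3 Proofs for Section 4

**Proof of Theorem 8.** (a) List the population in uniformly random order, with the controls first and the treated unit next. This gives an exchangeable sequence $Z_1,\dots,Z_M$. By discarding units, we may assume that $M\le2N-1$.

If $M=N$, the shared-pool argument for (5) shows that at most one unit clears the set of all the others. The Type-I error is then at most $1/N$.

Otherwise, put $m=M-n$, so that $2\le m\le N$. Let $J$ be the number of units among $n+1,\dots,M$ that clear $[n]$. By exchangeability,
$$q_{1,1}=\frac{\mathbb EJ}{m},\qquad q_{1,2}=\frac{\mathbb E[J(J-1)]}{m(m-1)}.$$
The event $J\ge1$ implies $u([n])=0$. Lemma A.2 with $r=2$ and $K=1$ therefore gives
$$\mathbb P(J\ge1)+\frac nm\,\mathbb EJ+\frac{N(N-1)}{m(m-1)}\,\mathbb E\binom J2\le1.$$
The last coefficient is at least one because $m\le N$. Also, $\mathbf 1\{J\ge1\}+\binom J2\ge J$ for every integer $J\ge0$. Hence $(1+n/m)\,\mathbb EJ\le1$, which says that $q_{1,1}\le1/M$.

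(b) We adapt the impossibility argument in the appendix of [LS24]. Let $\tau_i$ be the effect for population unit $i$. Form a null population by replacing the data $z_i$ of that unit with $z_i\oplus\tau_i$. When unit $i$ is treated, the observed data under the alternative are the same as under this null. So under the alternative, the probability that unit $i$ is treated and the test rejects is at most $\alpha$. Summing over the $M$ units gives the bound. ∎

**Proof of Proposition 9.** Let $R_i$ be the event that unit $i$ clears the other $n$ study units. By exchangeability, $\mathbb P(R_i)=\mathbb P(R_N)$, which is the Type-I error under uniform assignment. Therefore
$$\mathbb P_{H_0}(\text{reject})=\sum_{i=1}^N\mathbb E\big[\mathbb P(I=i\mid Z_1,\dots,Z_N)\,\mathbf 1_{R_i}\big]\le\Gamma\,\mathbb P(R_N).\qquad∎$$
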